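\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\Mplus}{\mathcal M^+}
\newcommand{\Mminus}{\mathcal M^-}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp parabolic boundary Harnack inequalities]{Sharp parabolic boundary Harnack inequalities with right-hand side in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

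\begin{abstract}
We determine when the boundary Harnack inequality with a right-hand side in $L^q$, or in a weighted $L^q$ space, holds in a parabolic Lipschitz domain. The operators are in non-divergence form with bounded measurable coefficients, and no flatness is assumed. For each domain and operator, boundedness of the quotients is equivalent to an integral condition on one positive solution. Below the exponent of the homogeneous equation, their H\"older continuity is equivalent to a power lower bound on that solution. This gives the sharp relation between the Lipschitz constant, $q$ and the H\"older exponent, endpoint included.

For the heat equation and a small Lipschitz constant $L$ we find the exact exponent for every $q$. Without right-hand side, the optimal exponent is $1-\frac2\pi L+o(L)$ in every dimension $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Two positive solutions of a homogeneous elliptic or parabolic equation that vanish on the same piece of a Lipschitz boundary have a bounded and H\"older continuous quotient. This is the boundary Harnack inequality. It can be lost when the equation has a right-hand side: in a narrow corner, positive solutions are so small that the potential of a bounded function dominates them.

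Torres-Latorre \cite[Theorem 1.2]{TL24} proved that, for non-divergence parabolic equations, the inequality survives a right-hand side in $L^q$, $q>n+2$, if the domain is flat enough. For each $\gamma<\min\{\alpha_0,1-\frac{n+2}q\}$ the quotient is $C^{0,\gamma}_p$, provided that the Lipschitz constant is below a threshold that depends on $\gamma$ and is obtained by compactness. Here $\alpha_0$ is the smaller of the interior H\"older exponent and the boundary $C^{1,\alpha}$ exponent in a half-space, and $\alpha_0=1$ for the heat equation.

In this paper we remove the flatness assumption. We characterize the domains and operators for which the inequality holds, and we find how much regularity the right-hand side allows for each Lipschitz constant.

\subsection{Main results}

We consider operators with measurable coefficients
\begin{equation}\label{eq:op}
\L u=\sum_{i,j=1}^na_{ij}(x,t)\p^2_{ij}u,\qquad 0<\lambda I\le(a_{ij})\le\Lambda I,
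\end{equation}
in domains $\Omega=\{d>0\}\subset\R^{n+1}$, where $d(x,t)=x_n-\Gamma(x',t)$ and
\begin{equation}\label{eq:dom}
\Gamma(0,0)=0,\qquad|\Gamma(x',t)-\Gamma(y',s)|\le L\big(|x'-y'|+|t-s|^{1/2}\big).
\end{equation}
The constant $L\ge0$ is arbitrary. Local graphs and coefficients can be extended, so we take them to be defined everywhere. Let
\begin{align*}
D_r&=\{|x'|<r,\ 0<d<r,\ -r^2<t\le0\},\\
\p_\Gamma D_r&=\{|x'|<r,\ d=0,\ -r^2<t\le0\},\\
\Sigma&=\{|x'|\le\tfrac14,\ \tfrac14\le d\le\tfrac34,\ t=-\tfrac23\}.
\end{align*}
For $q\in[n+1,\infty]$ and $\beta>0$ we write
$$\mu=2-\frac{n+2}q,\qquad\|f\|_{q,\beta}=\|d^{\mu-\beta}f\|_{L^q(D_1)}.$$
The usual $L^q$ norm is the case $\beta=\mu$. We study pairs of solutions of
\begin{equation}\label{eq:uv}
u_t-\L u=f_1,\quad v_t-\L v=f_2\quad\text{in }D_1,\qquad u=v=0\quad\text{on }\p_\Gamma D_1,
\end{equation}
normalized so that
\begin{equation}\label{eq:norm}
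\|u\|_{L^\infty(D_1)},\ \|v\|_{L^\infty(D_1)},\ \|f_1\|_{q,\beta},\ \|f_2\|_{q,\beta}\le1.
\end{equation}
Our notion of solution (Definition \ref{defn:sol}) includes all strong solutions.

Two exponents of the homogeneous theory enter the statement. They depend only on $n,\lambda,\Lambda$ and $L$.
\begin{itemize}
\item $\kappa\ge1$ is the degree of a positive, parabolically homogeneous solution of Pucci's equation $\Psi_t=\Mminus(D^2\Psi)$ in the cone
$$\K=\{x_n>L(|x'|+|t|^{1/2})\}$$
that vanishes on $\p\K$ (Proposition \ref{prop:cone}).
\item $\gamma_0\in(0,1]$ is the optimal H\"older exponent of quotients when there is no right-hand side (Definition \ref{defn:gamma0}).
\end{itemize}

\begin{thm}\label{thm:main}
Let $L\ge0$, $q\in[n+1,\infty]$, $\beta>\kappa$, and let $\gamma\in(0,\gamma_0)$ satisfy
\begin{equation}\label{eq:range}
\gamma\le\min\{\mu,\ \beta-\kappa\}.
\end{equation}
There are $c_0,C>0$, depending only on $n,\lambda,\Lambda,L,q,\beta,\gamma$, with the following property. If $u,v$ satisfy \eqref{eq:uv} and \eqref{eq:norm}, and for some $m\in(0,1]$
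\begin{equation}\label{eq:v}
v\ge0\ \text{in }D_1,\qquad v\ge m\ \text{on }\Sigma,\qquad\|f_2^-\|_{q,\beta}\le c_0m,
\end{equation}
then
\begin{equation}\label{eq:BH}
\left\|\frac uv\right\|_{C^{0,\gamma}_p(D_{2/3})}\le\frac C{m^2}.
\end{equation}

The conditions $\beta>\kappa$ and \eqref{eq:range} are sharp for every $n,\lambda,\Lambda,L$. There is an operator \eqref{eq:op} in $\Omega=\K$ for which \eqref{eq:BH} is false whenever \eqref{eq:range} fails, and for which not even the $L^\infty$ bound holds if $\beta\le\kappa$.
\end{thm}

For right-hand sides in $L^q$, the quotients are therefore bounded for all domains \eqref{eq:dom} and operators \eqref{eq:op} exactly when $\kappa+\frac{n+2}q<2$, and \eqref{eq:range} reads
$$\gamma+\kappa+\frac{n+2}q\le2.$$

\begin{obs}
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{TL24}. Indeed, $\kappa\to1$ and $\liminf\gamma_0\ge\alpha_0$ as $L\to0$, by Proposition \ref{prop:flat}. For small $L$, the sets $\Omega\cap Q_{1/2}$ and $\Omega\cap Q_1$ used there satisfy $\Omega\cap Q_{1/2}\subset D_{3/5}\subset D_{9/10}\subset\Omega\cap Q_1$, so we may rescale by $9/10$. The hypotheses $v(\frac{e_n}2,-\frac34)\ge m$ and $\|f_2\|_{L^q}\le c_0m$ made there then give $v\ge cm$ on $\Sigma$, by the Harnack inequality. In \eqref{eq:v}, only the negative part of $f_2$ has to be small.
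\end{obs}

Theorem \ref{thm:main} follows from a criterion for each individual domain and operator. Fix $q$ and $\beta$. We say that $(\Omega,\L)$ \emph{satisfies $\BH_\gamma$} if there are $c_0,C>0$ such that \eqref{eq:uv}, \eqref{eq:norm} and \eqref{eq:v} imply \eqref{eq:BH} for all $m\in(0,1]$. For $\gamma=0$, the norm in \eqref{eq:BH} is the $L^\infty$ norm.

Let $\varphi$ be the \emph{reference solution} of Proposition \ref{prop:ref}. It is a positive solution of $\varphi_t=\L\varphi$ in $\Omega$, with $\varphi=0$ on $\p\Omega$ and $\varphi(e_n,0)=1$. Let $q'$ be the conjugate exponent of $q$.

\begin{thm}\label{thm:crit}
Let $\L$ and $\Omega$ be as in \eqref{eq:op} and \eqref{eq:dom}, $q\in[n+1,\infty]$ and $\beta>0$.
\begin{enumerate}
\item[(a)] $(\Omega,\L)$ satisfies $\BH_0$ if and only if
$$W:=\sup_{\xi\in\p_\Gamma D_{2/3}}\left(\int_0^1\left(\frac{r^\beta}{\varphi(\xi+re_n)}\right)^{q'}\frac{dr}r\right)^{1/q'}<\infty.$$
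\item[(b)] For $\gamma\in(0,\gamma_0)$, $(\Omega,\L)$ satisfies $\BH_\gamma$ if and only if
$$\gamma\le\mu\qquad\text{and}\qquad H:=\sup_{D_{2/3}}\frac{d^{\beta-\gamma}}\varphi<\infty.$$
These two conditions are necessary for every $\gamma\in(0,1]$.
\end{enumerate}
The constants $c_0,C$ depend only on $n,\lambda,\Lambda,L,q,\beta,\gamma$ and an upper bound for $W$ in (a), or for $H$ in (b).
\end{thm}

For example, for the heat equation and $\Gamma=-L|x_1|$ one has $\varphi\ge cd$ in $D_1$. Hence $\BH_0$ holds in $L^q$ for every $q>n+2$, however large $L$ is.

In applications one often has a lower bound for $v$ itself. In that case no assumption on $\varphi$ and no smallness of $f_2$ are needed.

\begin{thm}\label{thm:nondeg}
Let $L\ge0$, $q\in[n+1,\infty]$, $0<\gamma<\min\{\gamma_0,\beta\}$ and $\gamma\le\mu$. Let $u,v$ satisfy \eqref{eq:uv} and \eqref{eq:norm}, and assume that $v\ge m\,d^{\beta-\gamma}$ in $D_1$ for some $m>0$. Then
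$$\|u/v\|_{C^{0,\gamma}_p(D_{2/3})}\le C,$$
where $C$ depends only on $n,\lambda,\Lambda,L,q,\beta,\gamma$ and $m$.
\end{thm}

For the heat equation in flat domains, we compute both exponents to first order. It turns out that the restriction $\gamma<\gamma_0$ is then redundant for right-hand sides in $L^q$, even for $q=\infty$.

\begin{thm}\label{thm:heat}
Let $n\ge2$ and $\lambda=\Lambda=1$. As $L\to0$,
$$\gamma_0=1-\frac2\pi L+o(L)\qquad\text{and}\qquad\kappa=1+c_nL+o(L),$$
where
$$c_n=\frac1{\sqrt\pi}\int_{\R^{n-1}}(1+|y|)\frac{e^{-|y|^2/4}}{(4\pi)^{(n-1)/2}}\,dy\ \ge\ \frac1{\sqrt\pi}+\frac2\pi.$$
Consequently, there is $L_n>0$ such that, for $0<L\le L_n$, $q\in[n+1,\infty]$ and $\gamma\in(0,1]$, property $\BH_\gamma$ with right-hand sides in $L^q$ holds in all domains \eqref{eq:dom} if and only if
$$\gamma\le2-\kappa-\frac{n+2}q.$$
\end{thm}

In particular, quotients of positive harmonic functions vanishing on an $L$-Lipschitz graph are H\"older continuous with exponent $1-\frac2\pi L-o(L)$ in every dimension. Planar wedges show that $\frac2\pi$ cannot be lowered. This is the sharp form of the $C^{1-\varepsilon}$ regularity in \cite[Corollary 1.10]{TL24}.

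\begin{obs}
We do not compute $\gamma_0$ for large $L$ or for $\lambda<\Lambda$, and we do not decide the case $\gamma=\gamma_0$. The slit domains of \cite{TL24} are not treated here.
\end{obs}

\subsection{Known results}

\subsubsection{Elliptic boundary Harnack}
For the homogeneous theory we refer to \cite{JK82}, and to \cite{Har26} for a recent axiomatic treatment. Allen and Shahgholian \cite{AS19} allowed right-hand sides bounded by a power of the distance, for divergence form operators in Lipschitz domains. Their condition compares that power with the homogeneity of a cone, and it is the prototype of our condition $\beta>\kappa$ for $q=\infty$. Ros-Oton and Torres-Latorre \cite{RT21} treated $L^q$ right-hand sides in flat domains. Their examples in planar sectors show that there must be a trade-off between the slope and $q$.

Allen, Kriventsov and Shahgholian \cite{AKS23} studied nonlinear equations. For the Laplacian in NTA domains, they also proved that $u/v$ is bounded if the right-hand sides are bounded and both solutions satisfy a subquadratic lower bound. Theorem \ref{thm:nondeg} is a parabolic, H\"older version of that result, and its proof borrows their use of the scales $r,r^p,r^{p^2},\dots$ The closest relative of Theorem \ref{thm:crit}(a) that we know is Bogdan's two-sided estimate of the Green function of the Laplacian in terms of one positive solution \cite{Bog00}.

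\subsubsection{Parabolic boundary Harnack}
The homogeneous theory goes back to Kemper \cite{Kem72}. H\"older continuity of quotients and the backward Harnack inequality were developed in \cite{ACS96,FSY99,SY99}, among other works. De Silva and Savin \cite{DS22} gave a short proof of the boundary comparison in moving domains. Sections \ref{sect:prelim} and \ref{sect:ref} adapt the arguments of \cite{DS22} and \cite{FSY99,SY99} to our setting, and we claim no novelty for them.

Right-hand sides were considered in slit domains in \cite{PS14}, in $C^1$ and smoother domains in \cite{Kuk22}, and in flat Lipschitz domains in \cite{TL24}. More recently, \cite{AT26} gave boundary estimates for solutions in $C^1$ domains, and \cite{JKO26} obtained oscillation decay with right-hand side for derivatives of solutions to a Kolmogorov obstacle problem. We know of no earlier parabolic result with right-hand side in one-sided Lipschitz domains that are not flat.

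\subsection{Parabolic obstacle problems}
Since \cite{AC85}, the boundary Harnack inequality has been used to pass from Lipschitz to $C^{1,\alpha}$ free boundaries. With Theorem \ref{thm:nondeg}, this step no longer needs the flatness assumed in \cite[Corollary 1.8]{TL24}.

\begin{cor}\label{cor:obstacle}
Let $\Omega$ be as in \eqref{eq:dom}, with any $L$. In a neighbourhood of $\overline{D_1}$ relative to $\{t\le0\}$, let $U\ge0$ be a solution of $U_t-\Delta U=f\one_{\{U>0\}}$ that is $C^1$ in $(x,t)$, with $\{U>0\}=\Omega$ there and $f\in W^{1,q}$, $q>n+2$. If $\p_nU\ge cd$ in $D_1$ for some $c>0$, then $\p_\Gamma D_{1/2}$ is a $C^{1,\alpha}$ graph in space and time, for some $\alpha>0$.
\end{cor}

\subsection{Plan of the paper}
Section \ref{sect:prelim} collects the tools from the homogeneous theory, and Section \ref{sect:ref} constructs $\varphi$. In Section \ref{sect:proof} we prove Theorem \ref{thm:crit}. We split the right-hand side into dyadic shells around a point, and compare the potential of each piece with $\varphi$ inside its shell. Section \ref{sect:cone} identifies the worst domain and operator, which gives Theorem \ref{thm:main}. Theorem \ref{thm:heat} is proved in Section \ref{sect:heat}, by following the first variation of two moments of a solution across the scales. Theorem \ref{thm:nondeg} and Corollary \ref{cor:obstacle} are proved in Section \ref{sect:FB}.

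\section{Preliminaries}\label{sect:prelim}

\subsection{Setting}
We write $X=(x,t)$, $Y=(y,s)$ and $X+re_n=(x+re_n,t)$. Points of $\p\Omega$ are denoted $\xi=(\xi',\xi_n,\tau)$, and the point \emph{below} $X$ is $X-d(X)e_n$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and an upper bound for $L$. The Pucci operators $\Mminus(D^2u)$ and $\Mplus(D^2u)$ are the infimum and the supremum of $\operatorname{Tr}(AD^2u)$ over $\lambda I\le A\le\Lambda I$.

The space $C^{0,\gamma}_p$ is the H\"older space for the distance $|x-y|+|t-s|^{1/2}$. This distance is universally comparable to
$$\varrho(X,Y)=\max\{|x'-y'|,\ |d(X)-d(Y)|,\ |t-s|^{1/2}\}.$$
For $X\in\overline\Omega$ and $\xi\in\p\Omega$ we set
\begin{gather*}
\Cyl_r(X)=\{Y\in\Omega:\varrho(X,Y)<r\},\qquad D_r(X)=\Cyl_r(X)\cap\{s\le t\},\\
\Sigma_r(\xi)=\{|x'-\xi'|\le\tfrac r4,\ \tfrac r4\le d\le\tfrac{3r}4,\ t=\tau-\tfrac23r^2\}.
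\end{gather*}
We omit the centre when it is the origin. The point with $x'=\xi'$, $d=r$ and $t=\tau\pm r^2$ is called $P^\pm_r(\xi)$. A \emph{bump} of size $r\le d(Z)$ at $Z$ is a smooth function $0\le\psi\le1$, supported in $\Cyl_r(Z)$, with $\psi(Z)=1$ and $r|\nabla\psi|+r^2|D^2\psi|+r^2|\psi_t|\le C$.

A \emph{box} is a subset of $\Omega$ which, in the coordinates $(x',d,t)$, is the product of a ball and two bounded intervals. Boxes satisfy a uniform exterior density condition on their parabolic boundary. For smooth coefficients the following facts are therefore standard, with constants independent of the smoothness \cite{KS80,Tso85,Wan92,Lie96}.

\begin{enumerate}
\item[(K1)] The Dirichlet problem in a box, with $f\in L^{n+1}$ and continuous data on the parabolic boundary, has a unique solution. It is continuous up to the boundary, with a modulus that depends only on the dimensions of the box, $\|f\|_{L^{n+1}}$, the size and modulus of continuity of the data, and universal constants.
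\item[(K2)] The comparison principle holds. The solution in $D_r(X)$ with zero data satisfies $|u|\le Cr^\mu\|f\|_{L^q}$ for $q\ge n+1$.
\item[(K3)] Nonnegative solutions of $h_t=\L h$ satisfy the interior Harnack inequality.
\item[(K4)] If $X\in\overline\Omega$, $h_t=\L h$ in $D_r(X)$ and $h=0$ on $\p\Omega$, then $\osc_{D_\rho(X)}h\le C(\rho/r)^{\alpha_1}\|h\|_{L^\infty(D_r(X))}$ for $\rho\le r$, with $C,\alpha_1>0$ universal.
\end{enumerate}

Strong solutions of the Dirichlet problem need not exist when the coefficients are only measurable, so we work with good solutions, as in \cite{CEF93}. Each $\L$ comes with a fixed sequence $\L_i$ of operators \eqref{eq:op} with smooth coefficients converging a.e. This sequence is translated and rescaled together with $\L$. We also fix a free ultrafilter on $\mathbb N$.

\begin{defn}\label{defn:sol}
The solution of a Dirichlet problem for $\L$ in a box is the uniform limit, along the ultrafilter, of the solutions for $\L_i$. It exists by (K1). Given $f\in L^{n+1}_{\rm loc}$, a \emph{solution} of $u_t-\L u=f$ in $D$ is a function $u\in C(\overline D)$ that solves the Dirichlet problem with its own boundary values in every box compactly contained in the interior of $D$. We call $u$ \emph{$\L$-caloric} if $f=0$, and a \emph{supersolution} if $f\ge0$.
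\end{defn}

This notion is linear, and (K1)--(K4) pass to the limit. By the maximum principle, solutions of a Dirichlet problem restrict to solutions in smaller boxes, and locally uniform limits of $\L$-caloric functions are $\L$-caloric. Every strong ($W^{2,1}_{n+1,\rm loc}$) solution $u$ is a solution. Indeed, in an interior box, $(\p_t-\L_i)(u-u_i)=(\L-\L_i)u\to0$ in $L^{n+1}$, so $u_i\to u$ by (K2). For continuous coefficients the two notions agree.

\subsection{Technical tools}
We will use the following observation twice. Consider a box with $|x'-\xi'|<r$, $0<d<r$ and time length between $r^2/2$ and $2r^2$. Let $w$ be the $\L$-caloric function whose boundary values are those of a bump of size $r/4$ at the centre of the bottom. By (K1), $w\ge\frac12$ near that centre. By (K3),
\begin{equation}\label{eq:pos}
w\ge c_\delta>0\quad\text{at distance at least $\delta r$ from the parabolic boundary.}
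\end{equation}

The next two lemmas and their proofs come from \cite{DS22}. We include the arguments because our coefficients depend on time.

\begin{lem}\label{lem:carleson}
Let $h\ge0$ be $\L$-caloric in $\Cyl_{2r}(\xi)$ and vanish on $\p\Omega$. Then $h\le Ch(P_r^+(\xi))$ in $D_r(\xi)$, with $C$ universal.
\end{lem}

\begin{proof}
We may assume that the coefficients are smooth. Harnack chains give $h\le C(r/d)^Nh(P_r^+(\xi))$ in $D_{3r/2}(\xi)$, with $N$ universal. This bounds the $L^{1/(2N)}$ average of $h$. The extension of $h$ by zero is a subsolution, and the local maximum principle gives the claim.
\end{proof}

\begin{lem}\label{lem:comparison}
Let $w\ge0$ be a supersolution in $D_r(\xi)$, with $w\ge m$ on $\Sigma_r(\xi)$. Let $h$ be $\L$-caloric in $D_r(\xi)$ and vanish on $\p\Omega$. Then, with $C$ universal,
$$m|h|\le C\|h\|_{L^\infty(D_r(\xi))}\,w\quad\text{in }D_{2r/3}(\xi).$$
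The same is true if $h\ge0$ is continuous in $\overline{D_r(\xi)}$, vanishes on $\p\Omega$, and solves $h_t=\Mminus(D^2h)$ classically in $\{h>0\}$.
\end{lem}

\begin{proof}
In the second case $h$ is a subsolution for every $\L_i$, so it lies below the $\L$-caloric function with the same boundary values. It suffices to treat the first case.

We claim that there are universal $M>1$ and $\delta\in(0,\frac18)$ with the following property. Let $\eta\in\p\Omega$, and let $z$ be $\L$-caloric in $D_\rho(\eta)$, with $z\ge0$ on $\p\Omega$ and
\begin{equation}\label{eq:almost}
z\ge-1\ \text{ in }D_\rho(\eta),\qquad z\ge M\ \text{ in }D_\rho(\eta)\cap\{d\ge\delta\rho\}.
\end{equation}
Then $Mz$ satisfies \eqref{eq:almost} with $\rho/2$ in place of $\rho$.

To see this, apply (K3) to $z+1$ along a chain whose length does not depend on $\delta$. For $M$ large, it gives $z\ge1$ in $D_{\rho/2}(\eta)\cap\{d\ge\delta\rho/2\}$. Next apply (K4) to the $\L$-caloric function with boundary values $z^-$. It gives $z\ge-C\delta^{\alpha_1}\ge-1/M$ in the rest of $D_{\rho/2}(\eta)$, if $\delta$ is small. This proves the claim. By iteration, \eqref{eq:almost} implies $z(\eta+se_n)>0$ for $0<s<\rho$.

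Now let $r=m=1$ and $|h|\le1$. In $D_1(\xi)\cap\{t>\tau-\frac23\}$ we have $w\ge w_0$, where $w_0$ is the function in \eqref{eq:pos} for this box. Moreover $w_0\ge c$ in $D_{3/4}(\xi)\cap\{d\ge\delta/12\}$. The functions $z=(M+1)w_0/c\pm h$ are at least $M$ in this set, and they satisfy \eqref{eq:almost} in $D_{1/12}(\eta)$ for every $\eta$ below a point of $D_{2/3}(\xi)$. Hence $z\ge0$ in $D_{2/3}(\xi)$.
\end{proof}

\section{The reference solution}\label{sect:ref}

This section constructs a positive solution for which the Harnack inequality has no time lag. It replaces the near-linear solution of \cite{TL24}.

\begin{prop}\label{prop:ref}
There is a unique positive $\L$-caloric function $\varphi$ in $\Omega$, with $\varphi=0$ on $\p\Omega$ and $\varphi(e_n,0)=1$, such that for every $K\ge1$ and some $C_K$
\begin{equation}\label{eq:doubling}
\varphi(Y)\le C_K\varphi(X)\quad\text{whenever }\varrho(X,Y)\le Kd(X).
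\end{equation}
One can take $C_K$ depending only on $K$ and universal constants.
\end{prop}

We begin with a backward Harnack inequality. The choice of a maximal scale in its proof is taken from \cite{FSY99,SY99}.

\begin{lem}\label{lem:backward}
Let $\phi$ be the function in \eqref{eq:pos} for the box $\Cyl_R$. If $\xi\in\p\Omega$, $\varrho(\xi,0)\le R/4$ and $r\le R/4$, then $\sup_{\Cyl_r(\xi)}\phi\le C\phi(P_r^-(\xi))$, with $C$ universal.
\end{lem}

\begin{proof}
Write $M(s)=\sup_{\Cyl_s(\xi)}\phi$ and $P_s=P_s^-(\xi)$. By Harnack chains, there is a universal $N$ such that
$$\phi(P_{2s})\le C(s/r)^N\phi(P_r)\qquad\text{for }r\le s\le R/4.$$
Choose $s\in[r,R/4]$ that maximizes $s^{-N}M(s)$. Since $M(r)\le(r/s)^NM(s)$, it is enough to prove $M(s)\le C\phi(P_{2s})$.

Let $K$ be a large universal constant. If $Ks>R/4$, the inequality follows from $\phi\le1$ and \eqref{eq:pos}. Otherwise $M(Ks)\le K^NM(s)$. Consider the box
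$$B=\Cyl_{Ks}(\xi)\cap\{-9s^2<t-\tau<s^2\},$$
and let $S$ be the supremum of $\phi$ on its bottom. The function
$$z(x,t)=e^{\Lambda(9+(t-\tau)/s^2)}\sum_{i=1}^n\cosh\frac{x_i-\xi_i}s$$
is a supersolution, and $z\le C$ in $\Cyl_s(\xi)$. On the faces $\{|x'-\xi'|=Ks\}$ and $\{d=Ks\}$ of $B$ we have $|x-(\xi',\xi_n)|\ge cKs$ if $K\ge6L$, and so $z\ge\frac12e^{cK}$. The comparison principle in $B$ gives
$$M(s)\le S+Ce^{-cK}K^NM(s).$$
We fix $K$ so large that this implies $M(s)\le2S$. The bottom of $B$ lies at time $\tau-9s^2$, and $P_{2s}$ at time $\tau-4s^2$. Hence Lemma \ref{lem:carleson} at scale $s$ and Harnack chains give $S\le C\phi(P_{2s})$.
\end{proof}

Note that \eqref{eq:doubling} implies, for $X\in\overline\Omega$ and $r>0$,
\begin{equation}\label{eq:doubling2}
\begin{aligned}
\varphi&\le C\varphi(X+re_n)&&\text{in }\Cyl_r(X),\\
\varphi&\ge c\,\varphi(X+re_n)&&\text{in }\Cyl_r(X)\cap\{d\ge r/8\}.
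\end{aligned}
\end{equation}

\begin{lem}\label{lem:quot}
Let $\varphi>0$ be $\L$-caloric in $\Omega$, vanish on $\p\Omega$ and satisfy \eqref{eq:doubling}. Let $X\in\overline\Omega$, and let $h$ be $\L$-caloric in $D_r(X)$ and vanish on $\p\Omega$.
\begin{enumerate}
\item[(i)] $|h|/\varphi\le C\|h\|_{L^\infty(D_r(X))}/\varphi(X+re_n)$ in $D_{r/2}(X)$.
\item[(ii)] If $w$ is as in Lemma \ref{lem:comparison}, then $w/\varphi\ge cm/\varphi(\xi+re_n)$ in $D_{2r/3}(\xi)$.
\item[(iii)] If $X=\xi\in\p\Omega$, then $\osc_{D_{2r/3}(\xi)}h/\varphi\le(1-c)\osc_{D_r(\xi)}h/\varphi$.
\end{enumerate}
The constants depend only on universal constants and those in \eqref{eq:doubling}.
\end{lem}

\begin{proof}
(i) Let $Y\in D_{r/2}(X)$. If $d(Y)\ge r/8$, use \eqref{eq:doubling2}. Otherwise let $\eta$ be the point below $Y$. Then $D_{r/4}(\eta)\subset D_r(X)$ and $Y\in D_{r/6}(\eta)$. By \eqref{eq:doubling}, $\varphi\ge c\varphi(X+re_n)$ on $\Sigma_{r/4}(\eta)$, and Lemma \ref{lem:comparison} applies with $w=\varphi$.

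(ii) Apply Lemma \ref{lem:comparison} with $h=\varphi$, and use \eqref{eq:doubling2}.

(iii) We may assume that $h/\varphi$ has infimum $0$ and supremum $1$ in $D_r(\xi)$. One of the nonnegative functions $h$ and $\varphi-h$ is at least $\varphi/2$ at $P^-_{9r/10}(\xi)$. By (K3) and \eqref{eq:doubling2}, it is at least $c\varphi(\xi+re_n)$ on $\Sigma_r(\xi)$. By (ii), it is at least $c\varphi$ in $D_{2r/3}(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ref}]
Let $\phi_R$ be the function in Lemma \ref{lem:backward}. Suppose $\varrho(X,Y)\le Kd(X)$. Let $\xi$ be the point below $X$, and $r=(K+2)d(X)$. For large $R$, that lemma and a Harnack chain give
$$\phi_R(Y)\le C\phi_R(P_r^-(\xi))\le C_K\phi_R(X).$$
Thus the functions $\phi_R/\phi_R(e_n,0)$ are locally bounded in $\overline\Omega$ as $R\to\infty$, and they are equicontinuous by (K4). Any limit has the required properties.

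Suppose that $\varphi_1$ and $\varphi_2$ both have them, and fix $\xi\in\p\Omega$. Use Lemma \ref{lem:quot}(i) in both directions. It shows that the supremum and the infimum of $\varphi_1/\varphi_2$ in $D_{r/2}(\xi)$ are comparable, uniformly in $r$. So $\varphi_1/\varphi_2$ is bounded in $\Omega\cap\{t\le\tau\}$. Letting $r\to\infty$ in Lemma \ref{lem:quot}(iii), we see that it is constant there. Since $\tau$ is arbitrary, $\varphi_1=\varphi_2$.
\end{proof}

By uniqueness, translations to boundary points and parabolic rescalings map reference solutions to multiples of reference solutions.

\begin{defn}\label{defn:gamma0}
We let $\gamma_0=\gamma_0(n,\lambda,\Lambda,L)$ be the supremum of the $\gamma\in(0,1]$ for which there is a constant $C$ such that
\begin{equation}\label{eq:osc}
\osc_{D_\rho(X)}\frac h\varphi\le C\Big(\frac\rho r\Big)^\gamma\osc_{D_r(X)}\frac h\varphi
\end{equation}
for all $\L$ and $\Omega$ as in \eqref{eq:op} and \eqref{eq:dom}, all $X\in\overline\Omega$ and $0<\rho\le r$, and all $\L$-caloric $h$ in $D_r(X)$ that vanish on $\p\Omega$.
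\end{defn}

\begin{lem}\label{lem:reduction}
Assume that $\L$-caloric functions satisfy the interior $C^{0,\gamma}_p$ estimate and that \eqref{eq:osc} holds for $X\in\p\Omega$, both with uniform constants. Then $\gamma_0\ge\gamma$. In particular, $\gamma_0>0$.
\end{lem}

\begin{proof}
Fix $X\in\Omega$, and let $\xi$ be the point below it. Suppose first that $\rho\le r\le d(X)/2$. Then $\varphi$ is comparable to $\varphi(X)$ in $D_r(X)$, and \eqref{eq:osc} follows from the interior estimate for $h-\frac{h(X)}{\varphi(X)}\varphi$. Suppose next that $d(X)\le\rho\le r/2$. Then
$$D_\rho(X)\subset D_{2\rho}(\xi)\subset D_r(\xi)\subset D_r(X),$$
and we use \eqref{eq:osc} at $\xi$. For comparable $\rho$ and $r$ the estimate is trivial, and the general case is a concatenation of these three. The last assertion follows from (K4) and Lemma \ref{lem:quot}(iii).
\end{proof}

\section{Proof of the boundary Harnack}\label{sect:proof}

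In this section constants may also depend on $q,\beta,\gamma$. Note that $W\ge c$, and that $W\le CH$ when $\gamma>0$. The sufficiency in Theorem \ref{thm:crit} rests on the following estimate.

\begin{prop}\label{prop:main}
Let $u_t-\L u=f$ in $D_1$ and $u=0$ on $\p_\Gamma D_1$, with $|u|\le1$ and $\|f\|_{q,\beta}\le1$. Then
$$\|u/\varphi\|_{L^\infty(D_{2/3})}\le CW.$$
If $0<\gamma<\gamma_0$ and $\gamma\le\mu$, then also $\|u/\varphi\|_{C^{0,\gamma}_p(D_{2/3})}\le CH$.
\end{prop}

We extend all right-hand sides by zero outside $D_1$. Let $Gf$ be the solution with right-hand side $f$ and zero boundary values in $D_{R_0}$, where $R_0\ge4$ is a universal constant fixed in the next proof. The value $Gf(X)$ depends only on the restriction of $f$ to $\{s\le t\}$.

\begin{lem}\label{lem:potential}
If $\|f\|_{q,\beta}<\infty$, then $Gf$ is well defined. If moreover $f$ vanishes outside $D_r(X)$, with $X\in\overline\Omega$, then
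\begin{equation}\label{eq:potential}
\|Gf\|_{L^\infty}\le Cr^\mu(d(X)+r)^{\beta-\mu}\|f\|_{q,\beta}.
\end{equation}
\end{lem}

\begin{proof}
We first show that, if $r\le1$ and $f\in L^q$ is supported either in $\{d\le r\}$ or in a time interval of length $r^2$, then
\begin{equation}\label{eq:thin}
\|Gf\|_{L^\infty}\le Cr^\mu\|f\|_{L^q}.
\end{equation}
We may assume that $f\ge0$ and that the coefficients are smooth. The maximum $S$ of $Gf$ is attained at a point $Z$ of the support of $f$. Let $K\ge2$ and $R_0=K+2$, so that $D_{Kr}(Z)\subset D_{R_0}$. Let $h$ be the $\L$-caloric function in $D_{Kr}(Z)$ with the boundary values of $Gf$. Then $0\le h\le Gf\le S$.

In both cases $h$ vanishes at some point of $\overline{D_{2r}(Z)}$: in the first one below $Z$, and in the second one at a time before the support of $f$. By (K4), $h(Z)\le CK^{-\alpha_1}S\le S/2$ for a universal $K$. By (K2), $S\le h(Z)+C(Kr)^\mu\|f\|_{L^q}$, and \eqref{eq:thin} follows.

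Now split a general $f$ into the layers $\{2^{-j-1}<d\le2^{-j}\}$. By \eqref{eq:thin}, the $j$-th layer has potential at most $C2^{-j\beta}\|f\|_{q,\beta}$. These potentials form a uniformly convergent series, whose sum is $Gf$. If $r>d(X)/2$, only the layers with $2^{-j}\le6r$ appear, which gives \eqref{eq:potential}. If $r\le d(X)/2$, then $d$ is comparable to $d(X)$ in $D_r(X)$, and we use \eqref{eq:thin} for a time interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The function $h=u-Gf$ is $\L$-caloric in $D_1$, vanishes on $\p\Omega$, and satisfies $|h|\le C$. For $X\in D_{2/3}$ we have $D_{1/3}(X)\subset D_1$. So Lemma \ref{lem:quot}(i) and \eqref{eq:osc} bound $h/\varphi$ in $C^{0,\gamma}_p(D_{2/3})$ for every $\gamma<\gamma_0$. It remains to estimate $Gf/\varphi$.

\emph{Step 1: decomposition into shells.} Fix $X\in D_{2/3}$. For $j\ge0$ let $r_j=2^{-j}$, and set
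$$f^j=f\one_{D_{2r_j}(X)\setminus D_{r_j}(X)},\qquad\omega_X(r)=\frac{r^\mu(d(X)+r)^{\beta-\mu}}{\varphi(X+re_n)}.$$
The shells cover $D_1\cap\{s\le t\}$ except for the point $X$. Since $\mu>0$, \eqref{eq:potential} shows that $Gf=\sum_jGf^j$ in $\{s\le t\}$. Each $Gf^j$ is $\L$-caloric in $D_{r_j}(X)$. Hence \eqref{eq:potential} and Lemma \ref{lem:quot}(i) give
\begin{equation}\label{eq:shell}
\sup_{D_{r_j/2}(X)}\frac{|Gf^j|}\varphi\le C\omega_X(r_j)\|f^j\|_{q,\beta},
\end{equation}
and therefore
\begin{equation}\label{eq:pointwise}
\frac{|Gf(X)|}{\varphi(X)}\le C\sum_{j\ge0}\omega_X(r_j)\|f^j\|_{q,\beta}.
\end{equation}

\emph{Step 2: the $L^\infty$ bound.} Let $\xi$ be the point below $X$. By \eqref{eq:doubling},
\begin{align*}
\omega_X(r)&\le C\frac{r^\beta}{\varphi(\xi+re_n)}&&\text{if }r\ge d(X),\\
\omega_X(r)&\le C\Big(\frac r{d(X)}\Big)^\mu\frac{d(X)^\beta}{\varphi(X)}&&\text{if }r\le d(X).
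\end{align*}
Also by \eqref{eq:doubling}, $\varphi(\xi+re_n)$ changes by at most a bounded factor when $r$ is doubled. Thus $(\omega_X(r_j))_j$ has $\ell^{q'}$ norm at most $CW$. The shells are disjoint, so $(\|f^j\|_{q,\beta})_j$ has $\ell^q$ norm at most $1$. H\"older's inequality in \eqref{eq:pointwise} gives $|Gf(X)|\le CW\varphi(X)$.

\emph{Step 3: the H\"older bound.} For $X\in D_{2/3}$ and $r\le1$ we have $\varphi(X+re_n)\ge c(d(X)+r)^{\beta-\gamma}/H$. If $X+re_n\in D_{2/3}$, this is the definition of $H$. Otherwise it follows by comparing with the point at height $\frac12$, using \eqref{eq:doubling}. Since $\gamma\le\mu$,
\begin{equation}\label{eq:omega}
\omega_X(r)\le CHr^\mu(d(X)+r)^{\gamma-\mu}\le CHr^\gamma.
\end{equation}

Let $X,Y\in D_{2/3}$ with $s\le t$, and let $\rho=2\varrho(X,Y)$, so that $Y\in D_\rho(X)$. Decompose $f$ around $X$, and fix $\gamma'\in(\gamma,\gamma_0)$. By \eqref{eq:osc}, \eqref{eq:shell} and \eqref{eq:omega},
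$$\sum_{r_j\ge2\rho}\osc_{D_\rho(X)}\frac{Gf^j}\varphi\le CH\sum_{r_j\ge2\rho}\Big(\frac\rho{r_j}\Big)^{\gamma'}r_j^\gamma\le CH\rho^\gamma.$$
The remaining part $g=\sum_{r_j<2\rho}f^j$ vanishes outside $\Cyl_{5\rho}(X)\cap\Cyl_{5\rho}(Y)$. We apply \eqref{eq:pointwise} to $g$, once at $X$ and once at $Y$. Only the shells with $r_j\le5\rho$ contribute, so
$$\frac{|Gg(X)|}{\varphi(X)}+\frac{|Gg(Y)|}{\varphi(Y)}\le CH\sum_{r_j\le5\rho}r_j^\gamma\le CH\rho^\gamma.$$
The two estimates give $[Gf/\varphi]_{C^{0,\gamma}_p(D_{2/3})}\le CH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Sufficiency.} Assume $W<\infty$, which is also the case in (b). The function $w=v+Gf_2^-$ is a nonnegative supersolution, and $w\ge m$ on $\Sigma$. By Lemma \ref{lem:quot}(ii), $w\ge cm\varphi$ in $D_{2/3}$. By \eqref{eq:potential} and Proposition \ref{prop:main}, $Gf_2^-\le CWc_0m\varphi$ there. If $c_0\le c/(2CW)$, we obtain
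$$v/\varphi\ge cm/2\quad\text{in }D_{2/3}.$$
Now write $u/v=(u/\varphi)/(v/\varphi)$ and apply Proposition \ref{prop:main} to $u$ and $v$. This gives \eqref{eq:BH} in both (a) and (b).

For the converse statements we take $v=\varphi/\sup_{D_1}\varphi$. Then $\BH_\gamma$ implies
\begin{equation}\label{eq:test}
\|u/\varphi\|_{C^{0,\gamma}_p(D_{2/3})}\le C\big(\|u\|_{L^\infty(D_1)}+\|f\|_{q,\beta}\big)
\end{equation}
for every solution of $u_t-\L u=f$ in $D_1$ that vanishes on $\p_\Gamma D_1$.

\emph{Necessity in (a).} Fix $\xi\in\p_\Gamma D_{2/3}$. For $i\ge1$ let $\rho_i=8^{-i}$ and $E_i=D_{\rho_i}(\xi)\cap\{d>\rho_i/8\}$. These are disjoint subsets of $D_1$. A bump $\psi$ of size $\rho_i/8$ at a point of $\Sigma_{\rho_i}(\xi)$ is supported in $E_i$, so $G\one_{E_i}\ge c\rho_i^2\psi$ by comparison. Hence $G\one_{E_i}\ge c\rho_i^2$ on $\Sigma_{\rho_i}(\xi)$, and Lemma \ref{lem:quot}(ii) gives
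$$\frac{G\one_{E_i}}\varphi\ge\frac{c\rho_i^2}{\varphi(\xi+\rho_ie_n)}\quad\text{in }D_{2\rho_i/3}(\xi).$$
Let $\sigma_1,\dots,\sigma_N\ge0$ have $\ell^q$ norm one, and let $f=\sum_i\sigma_i\rho_i^{\beta-2}\one_{E_i}$. Then $\|f\|_{q,\beta}\le C$ and $\|Gf\|_{L^\infty}\le C$. We evaluate $Gf/\varphi$ at $\xi+\frac12\rho_Ne_n$ and use \eqref{eq:test} with $\gamma=0$. The result is
$$\sum_{i=1}^N\sigma_i\frac{\rho_i^\beta}{\varphi(\xi+\rho_ie_n)}\le C,$$
uniformly in $N$, $(\sigma_i)$ and $\xi$. By duality and \eqref{eq:doubling}, $W<\infty$.

\emph{Necessity in (b).} Let $X\in D_{2/3}$ and $0<\rho\le d(X)/3$. Take $u=\rho^\mu d(X)^{\beta-\mu}\psi$, where $\psi$ is a bump of size $\rho$ at $X$. Then $|u|\le1$, $\|u_t-\L u\|_{q,\beta}\le C$ and $u(X-\rho e_n)=0$. So \eqref{eq:test} gives
$$\rho^{\mu-\gamma}d(X)^{\beta-\mu}\le C\varphi(X).$$
Letting $\rho\to0$ yields $\gamma\le\mu$. Taking $\rho=d(X)/3$ yields $H<\infty$.
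\end{proof}

\section{The extremal cone}\label{sect:cone}

\subsection{The sharp lower bound}
We now find the fastest possible decay of $\varphi$ at the boundary. For homogeneous solutions of fully nonlinear elliptic equations in cones, see \cite{ASS12}.

\begin{prop}\label{prop:cone}
There is a positive classical solution of $\Psi_t=\Mminus(D^2\Psi)$ in $\K$, vanishing continuously on $\p\K$, such that $\Psi(\sigma x,\sigma^2t)=\sigma^\kappa\Psi(x,t)$ for all $\sigma>0$. The degree $\kappa$ is unique, and $\kappa\ge1$. Moreover:
\begin{enumerate}
\item[(i)] For all $\L$ and $\Omega$ as in \eqref{eq:op} and \eqref{eq:dom}, $\varphi\ge cd^\kappa$ in $D_{2/3}$, with $c>0$ universal.
\item[(ii)] $\Psi/\Psi(e_n,0)$ is the reference solution of some operator \eqref{eq:op} in $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
The cone $\K$ is a domain of the form \eqref{eq:dom}. Recall that a $C^{2,1}$ function with $\Mminus(D^2w)\le w_t\le\Mplus(D^2w)$ is $\L$-caloric for some operator \eqref{eq:op}.

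Solve Pucci's equation in $\Cyl_R\subset\K$ with the boundary values $\psi$ used in Lemma \ref{lem:backward}. Perron's method applies: the solution of $w_t=\lambda\Delta w$ with these values is an upper barrier, and $(\psi-C(1+t/R^2))^+$ is a lower barrier. The solution is classical by the Evans--Krylov theorem \cite{Wan92}, so it is $\L$-caloric for some $\L$, and Lemma \ref{lem:backward} applies to it. We normalize and let $R\to\infty$ as in Proposition \ref{prop:ref}. This gives a positive solution $\Psi$ in $\K$ that vanishes on $\p\K$ and satisfies \eqref{eq:doubling}. In particular (ii) holds.

Any two such solutions $\Psi_1,\Psi_2$ are proportional. Indeed, the uniqueness proof in Proposition \ref{prop:ref}, including Lemma \ref{lem:quot}, uses only three facts: the bound \eqref{eq:doubling}, the Harnack inequality for nonnegative functions $w=\pm(a\Psi_1-b\Psi_2)$ with $a,b\ge0$, and Lemma \ref{lem:comparison} for such $w$ with $h=\Psi_1$ or $h=\Psi_2$. Each such $w$ is $\L$-caloric for some $\L$, and the second case of Lemma \ref{lem:comparison} holds for every $\L$. So that proof applies here.

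It follows that $\Psi(\sigma x,\sigma^2t)=c(\sigma)\Psi(x,t)$. The function $c$ is continuous and multiplicative, so $c(\sigma)=\sigma^\kappa$. If another positive homogeneous solution has degree $\kappa'$, then Lemma \ref{lem:comparison}, used in both directions, shows that $r^\kappa$ and $r^{\kappa'}$ are comparable as $r\to0$. Hence $\kappa'=\kappa$.

To prove (i), let $\xi\in\p_\Gamma D_{2/3}$. By \eqref{eq:dom}, $\xi+\K\subset\Omega$, and by \eqref{eq:doubling}, $\varphi\ge c$ on $\Sigma_1(\xi)$. Apply Lemma \ref{lem:comparison} with $w=\varphi$ and $h=\Psi(\cdot-\xi)$, extended by zero. It gives $\varphi(\xi+re_n)\ge cr^\kappa$ for $r<\frac23$. The half-space, where $\varphi=x_n$, then shows that $\kappa\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma\le\beta-\kappa$, Proposition \ref{prop:cone}(i) gives $\varphi\ge cd^{\beta-\gamma}$ in $D_{2/3}$. So $H\le C$, and Theorem \ref{thm:crit}(b) applies.

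For the operator in Proposition \ref{prop:cone}(ii) we have $\varphi(re_n,0)=r^\kappa$. Thus $H=\infty$ if $\gamma>\beta-\kappa$, and $W=\infty$ if $\beta\le\kappa$. The sharpness follows from the necessity in Theorem \ref{thm:crit}.
\end{proof}

\subsection{The flat limit}
Let $Q_r^+=\{|x'|<r,\ 0<x_n<r,\ -r^2<t\le0\}$. As in \cite{TL24}, $\alpha_0\in(0,1]$ is an exponent such that, for every $\alpha<\alpha_0$, viscosity solutions of $\Mminus(D^2h)\le h_t\le\Mplus(D^2h)$ have two properties (see \cite{Wan92}). They satisfy the interior $C^{0,\alpha}_p$ estimate. If moreover $|h|\le1$ in $Q_1^+$ and $h=0$ on $\{x_n=0\}$, then for some $K\in\R$
\begin{equation}\label{eq:krylov}
|h-Kx_n|\le Cr^{1+\alpha}\quad\text{in }Q_r^+,\qquad r\le\tfrac12.
\end{equation}

\begin{prop}\label{prop:flat}
As $L\to0$, $\sup_{D_\rho}|\varphi-x_n|\to0$ for every $\rho>0$, uniformly in $\L$ and $\Omega$. Moreover $\kappa\to1$ and $\liminf\gamma_0\ge\alpha_0$.
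\end{prop}

\begin{proof}
Let $R=L^{-1/2}$, and let $h$ be $\L$-caloric in $D_R$ with boundary values $d$. Since $x_n$ is a solution, $|h-x_n|\le2L^{1/2}$. So $0\le h\le R$, and $h\ge R/8$ on $\Sigma_R$ for small $L$. By Lemma \ref{lem:quot}(i) and (ii), all values of $h/\varphi$ in $D_{R/2}$ are comparable to $h(e_n,0)=1+O(L^{1/2})$. By Lemma \ref{lem:quot}(iii), $\osc_{D_\rho}h/\varphi\to0$ for fixed $\rho\ge2$. This proves the first claim. Applied to $\Psi$ at $(e_n/2,0)$, it gives $2^{-\kappa}\to\frac12$.

Let $\gamma<\alpha<\alpha_0$. By Lemma \ref{lem:reduction} and iteration, it suffices to find $\theta\in(0,\frac18)$ such that, for small $L$, every $\L$-caloric $h$ with $0\le h\le\varphi$ in $D_1$ satisfies $\osc_{D_\theta}h/\varphi\le\theta^\gamma$.

Suppose that this fails for a sequence $h_j,\varphi_j$ with $L_j\to0$. By (K4), a subsequence of the $h_j$, extended by zero, converges locally uniformly. The limit satisfies \eqref{eq:krylov}. For large $j$ we thus have $|h_j-K\varphi_j|\le C\theta^{1+\alpha}$ in $D_{2\theta}$, and $\varphi_j(2\theta e_n,0)\ge\theta$. Lemma \ref{lem:quot}(i) gives $\osc_{D_\theta}h_j/\varphi_j\le C\theta^\alpha$, with $C$ independent of $\theta$. This is a contradiction if $\theta$ was chosen with $C\theta^\alpha\le\theta^\gamma$.
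\end{proof}

\section{Optimal exponents for the heat equation}\label{sect:heat}

In this section $\L=\Delta$ and $n\ge2$. Functions vanishing on $\p\Omega$ are extended by zero below the graph, and $\nabla'$ is the gradient in $x'$. Theorem \ref{thm:heat} will follow from the next estimate and two explicit examples.

\begin{prop}\label{prop:gap}
$\displaystyle\limsup_{L\to0}\frac{1-\gamma_0}L\le\frac2\pi$.
\end{prop}

The compactness argument of Proposition \ref{prop:flat} only gives $1-\gamma_0=o(1)$. To see the term of order $L$, we follow two moments that play the role of $\p_nh(0)$ and $\nabla'\p_nh(0)$.

Let $\Phi=(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$ and $k=\Phi/|t|$ for $t<0$, and set both equal to zero for $t\ge0$. They are smooth away from the origin, and
$$(\p_t+\Delta)\Phi=-\delta_0,\qquad x_nk=-2\p_n\Phi.$$
Fix a smooth nonincreasing function $\zeta$ of $|x|^4+t^2$, equal to $1$ near the origin and supported in $\{|x|^4+t^2<4^{-4}\}$. Let $\zeta_r(x,t)=\zeta(x/r,t/r^2)$, and define
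\begin{align*}
a_r(h)&=\int_{\R^{n+1}}h\,(\p_t+\Delta)\big[(\zeta_r-1)x_nk\big],\\
b_r(h)&=-\int_{\R^{n+1}}h\,(\p_t+\Delta)\big[(\zeta_r-1)x_n\nabla'k\big]\ \in\R^{n-1}.
\end{align*}
The kernels are smooth and supported in $\operatorname{supp}\zeta_r\cap\{t\le0\}$. So, for $L\le\frac12$,
$$r|a_r(h)|+r^2|b_r(h)|\le C\|h\|_{L^\infty(D_r)}.$$
If $h$ is caloric in $Q_r^+$ and vanishes for $x_n\le0$, its odd reflection is caloric. Testing the reflection against $(\p_t+\Delta)(\zeta_r\p_n\Phi)$ and $(\p_t+\Delta)(\zeta_r\nabla'\p_n\Phi)$ gives
\begin{equation}\label{eq:flatmoments}
a_r(h)=\p_nh(0),\qquad b_r(h)=\nabla'\p_nh(0).
\end{equation}
By Proposition \ref{prop:flat} and scaling, it follows that $\frac12\le ra_r(\varphi)/\varphi(re_n,0)\le2$ for all $r>0$, if $L$ is small.

Given $\theta\in(0,\frac18)$, put $\ell=\log(1/\theta)$ and $\chi=\zeta-\zeta_\theta\ge0$. We write $\iint$ for the integral over $\{x_n=0\}$ with respect to $dx'dt$. Substitute $x'=\sigma y$ and $t=-\sigma^2$, and use $\int_0^\infty\chi(\sigma y,0,-\sigma^2)\frac{d\sigma}\sigma=\ell$. For every unit vector $e\in\R^{n-1}$ we find
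\begin{equation}\label{eq:integrals}
\iint\chi k\,|e\cdot x'|=\frac2\pi\ell,\qquad\iint\chi k\,(|x'|+|t|^{1/2})=c_n\ell.
\end{equation}

The next lemma is a version of Hadamard's variational formula that needs no smoothness of the graphs.

\begin{lem}\label{lem:hadamard}
Let $\Gamma_j$ satisfy \eqref{eq:dom} with constants $L_j\downarrow0$, and assume that $\Gamma_j/L_j\to g$ locally uniformly. Let $h_j$ be uniformly bounded caloric functions in the corresponding sets $D_1$, vanishing on $\p\Omega_j$. Along a subsequence, $h_j$ converges locally uniformly to a function $h$ that is caloric in $Q_1^+$ and vanishes for $x_n\le0$, and
\begin{align*}
a_\theta(h_j)&=a_1(h_j)-L_j\iint g\chi k\,\p_nh+o(L_j),\\
b_\theta(h_j)&=b_1(h_j)+L_j\iint g\chi\,\nabla'k\,\p_nh+o(L_j).
\end{align*}
\end{lem}

\begin{proof}
Extend $h_j$ to $\Cyl_1$ by solving a Dirichlet problem, keeping the same bound and the zero values on $\p\Omega_j$. The convergence follows from (K4).

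The functions $h_j^\pm$ are bounded and subcaloric in a fixed neighbourhood of $\operatorname{supp}\zeta$. So $(\Delta-\p_t)h_j^\pm$ are nonnegative measures with locally uniformly bounded mass. Their difference $\nu_j=(\Delta-\p_t)h_j$ is supported on $\p\Omega_j$. It converges weakly, as a measure, to $(\Delta-\p_t)h$, which is the measure $\p_nh\,dx'dt$ on $\{x_n=0\}$. For every smooth $\eta$ supported in $\operatorname{supp}\zeta$, we deduce
$$\frac1{L_j}\int_{\R^{n+1}}h_j\,(\p_t+\Delta)(x_n\eta)=\int\frac{\Gamma_j}{L_j}\,\eta\,d\nu_j\longrightarrow\iint g\eta\,\p_nh.$$
Take $\eta=\chi k$ and $\eta=\chi\p_ik$ for $i<n$. These functions are smooth because $\chi$ vanishes near the origin.
\end{proof}

Any limit $g$ satisfies $|\nabla'g|\le1$ and $|g|\le|x'|+|t|^{1/2}$. The variation of $b_r$ relative to $a_r$ will be governed by the matrix
$$T=\iint g\chi\,\big(kI+\nabla'k\otimes x'\big),$$
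which is symmetric because $\nabla'k$ is parallel to $x'$. The dimension disappears from Proposition \ref{prop:gap} because the expression in parentheses is a derivative. For a unit vector $e$,
$$e\cdot Te=\iint g\chi\,\p_e\big((e\cdot x')k\big)=-\iint(\chi\,\p_eg+g\,\p_e\chi)(e\cdot x')k.$$
The first term is bounded using \eqref{eq:integrals}. For the second, note that $\iint(|x'|+|t|^{1/2})|\nabla'\zeta_r||x'|k$ is finite and independent of $r$. Therefore
\begin{equation}\label{eq:T}
\|T\|\le M:=\frac2\pi\ell+C_1,\qquad C_1=C_1(n).
\end{equation}

Let $h$ be caloric in $D_1$ and vanish on $\p\Omega$. For $r\le1$ we define $h^r=h-\frac{a_r(h)}{a_r(\varphi)}\varphi$ and
$$B(r)=\frac{|b_r(h^r)|}{a_r(\varphi)},\qquad E(r)=\frac{\|h^r-(b_r(h^r)\cdot x')x_n\|_{L^\infty(D_r)}}{r^2a_r(\varphi)}.$$
Both quantities are unchanged if a multiple of $\varphi$ is added to $h$, and they scale in the same way.

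\begin{lem}\label{lem:step}
For every sufficiently small $\theta$ there are $C_\theta\ge1$ and $L_\theta>0$, depending only on $n$ and $\theta$, such that for $0<L\le L_\theta$ and $r\le1$
\begin{align}
E(\theta r)&\le\tfrac12E(r)+\tfrac1{2C_\theta}B(r),\label{eq:E}\\
B(\theta r)&\le\big(1+(M+1)L\big)B(r)+C_\theta LE(r).\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
The smallness of $\theta$ and the value of $C_\theta$ are specified below. Suppose that one of the inequalities fails along a sequence $h_j,\varphi_j$ with $L_j\downarrow0$. By scaling and normalization we may assume
$$r=1,\qquad a_1(\varphi_j)=1,\qquad a_1(h_j)=0,\qquad B_j(1)+E_j(1)=1.$$
(If the last sum vanishes, then $h_j=0$ and there is nothing to prove.) Then the $h_j$ are uniformly bounded, and $\varphi_j\to x_n^+$. Along a subsequence, Lemma \ref{lem:hadamard} applies to both sequences, $b_1(h_j)\to b$ and $E_j(1)\to E_0$, with $|b|+E_0=1$.

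Write the limit of $h_j$ in $Q_1^+$ as $h=(b\cdot x')x_n+\tilde h$. Then $|\tilde h|\le E_0$, and \eqref{eq:flatmoments} gives $\p_n\tilde h(0)=0$ and $\nabla'\p_n\tilde h(0)=0$. The odd reflection of $\tilde h$ is caloric, and its Taylor polynomial of parabolic degree two vanishes. Hence
\begin{equation}\label{eq:taylor}
|\tilde h|\le CE_0\theta^3\ \text{ in }Q_{2\theta}^+,\qquad|\p_n\tilde h|\le CE_0\ \text{ in }Q_{1/2}^+,
\end{equation}
with $C=C(n)$.

By Lemma \ref{lem:hadamard},
$$a_\theta(\varphi_j)=1-L_j\iint g\chi k+o(L_j),\qquad a_\theta(h_j)=O(L_j).$$
Thus $h_j^\theta=h_j-O(L_j)\varphi_j\to h$ and $b_\theta(h_j^\theta)\to b$. If $C\theta\le\frac14$, then \eqref{eq:taylor} gives
$$\limsup_jE_j(\theta)\le\tfrac14E_0<\tfrac12E_0+\tfrac1{2C_\theta}|b|.$$
So \eqref{eq:E} holds for large $j$.

Next, $b_\theta(\varphi_j)\to b_\theta(x_n^+)=0$, and hence $b_\theta(h_j^\theta)=b_\theta(h_j)+o(L_j)$. We use Lemma \ref{lem:hadamard} with $\p_nh=b\cdot x'+\p_n\tilde h$, and divide by $a_\theta(\varphi_j)$:
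$$\frac{b_\theta(h_j^\theta)}{a_\theta(\varphi_j)}=b_1(h_j)+L_j\Big(Tb+\iint g\chi\,\nabla'k\,\p_n\tilde h\Big)+o(L_j).$$
By \eqref{eq:taylor}, the last integral is at most $(C_\theta-1)E_0$ in norm, for some $C_\theta$ that depends only on $n$ and $\theta$. This defines $C_\theta$. By \eqref{eq:T},
\begin{align*}
\limsup_j\frac{B_j(\theta)-B_j(1)}{L_j}&\le M|b|+(C_\theta-1)E_0\\
&=(M+1)|b|+C_\theta E_0-1.
\end{align*}
So \eqref{eq:B} also holds for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $\theta$ be small, $0<L\le L_\theta$ and $N=B+2C_\theta LE$. Lemma \ref{lem:step} gives $N(\theta r)\le(1+(M+2)L)N(r)$. Hence, for $r=\theta^i$,
$$N(r)\le r^{-\varepsilon}N(1),\qquad\varepsilon=\frac{(M+2)L}\ell=\Big(\frac2\pi+\frac{C_1+2}\ell\Big)L.$$
By Lemma \ref{lem:quot}(i), applied to $h^r$,
$$\osc_{D_{r/2}}\frac h\varphi\le\frac{C\|h^r\|_{L^\infty(D_r)}}{\varphi(re_n,0)}\le Cr\big(B(r)+E(r)\big)\le\frac CLr^{1-\varepsilon}N(1).$$
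Subtracting a multiple of $\varphi$ from $h$, we also have $N(1)\le CC_\theta\osc_{D_1}h/\varphi$. By translation and scaling, \eqref{eq:osc} holds at all boundary points with exponent $1-\varepsilon$. Caloric functions are smooth in the interior, so Lemma \ref{lem:reduction} gives $\gamma_0\ge1-\varepsilon$. Now let $L\to0$, and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Take $\Gamma=-L|x_1|$ and $a=\pi/(\pi+2\arctan L)$. Let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_n)$ plane, with $\vartheta$ measured from $e_n$. The function $\rho^a\cos a\vartheta$ is harmonic and comparable to $\rho^{a-1}d$, so it satisfies \eqref{eq:doubling} and equals $\varphi$. For $h=\rho^{2a}\sin2a\vartheta$ we get $h/\varphi=2\rho^a\sin a\vartheta$. Hence $\gamma_0\le a=1-\frac2\pi L+O(L^2)$. Together with Proposition \ref{prop:gap}, this gives the expansion of $\gamma_0$.

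Next take $\Omega=\K$ and $\varphi=\Psi$, and fix $\theta$. By homogeneity, $a_\theta(\Psi)=\theta^{\kappa-1}a_1(\Psi)$. As $L\to0$ we have $\Psi\to x_n^+$ and $a_1(\Psi)\to1$. Lemma \ref{lem:hadamard} with $g=|x'|+|t|^{1/2}$, and \eqref{eq:integrals}, give
$$\theta^{\kappa-1}=1-c_n\ell L+o(L).$$
That is, $\kappa=1+c_nL+o(L)$. The lower bound for $c_n$ follows from $|y|\ge|y_1|$.

Since $c_n>\frac2\pi$, we have $2-\kappa<\gamma_0$ for all small $L>0$. The last assertion is then Theorem \ref{thm:main} with $\beta=\mu$.
\end{proof}

\section{Applications to free boundary problems}\label{sect:FB}

\subsection{Nondegenerate denominators}
We show that a lower bound for $v$ forces $v$ to be comparable to $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Constants may now depend on $m$. Let $\nu=\beta-\gamma>0$ and fix $\xi\in\p_\Gamma D_{2/3}$. For $r\le\frac13$ set
$$\varphi_r=\varphi(\xi+re_n),\qquad V(r)=\sup_{D_r(\xi)}v,\qquad I(r)=\inf_{D_r(\xi)\cap\{d\ge r/4\}}v.$$
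Then $V(r)\ge I(r)\ge cr^\nu$. Let $g=f_2\one_{D_r(\xi)}$, so that $G|g|\le Cr^\beta$ by \eqref{eq:potential}. We apply Lemma \ref{lem:quot}(i) to $v-Gg$, and Lemma \ref{lem:quot}(ii) to $v+G|g|$. For $\rho\le r/2$ this gives
$$V(\rho)\le C\frac{\varphi_\rho}{\varphi_r}V(r)+Cr^\beta,\qquad I(\rho)\ge c\frac{\varphi_\rho}{\varphi_r}I(r)-Cr^\beta.$$

Fix $p\in(1,\beta/\nu)$ and take $\rho=r^p$. If $r\le r_0$, with $r_0$ small, then $\rho\le r/2$ and $Cr^\beta\le I(\rho)/2$. So the error terms can be absorbed:
$$\frac{V(\rho)}{\varphi_\rho}\le C\frac{V(r)}{\varphi_r},\qquad\frac{I(\rho)}{\varphi_\rho}\ge c\frac{I(r)}{\varphi_r}.$$
For any $\rho\le r_0$, the sequence $\rho,\rho^{1/p},\rho^{1/p^2},\dots$ enters $(r_0^p,r_0]$ in at most $\log|\log\rho|/\log p$ steps. In that interval both ratios are comparable to $1$. Hence, for some constant $N$,
\begin{equation}\label{eq:log}
\frac{V(\rho)}{\varphi_\rho}\le C|\log\rho|^N,\qquad\frac{I(\rho)}{\varphi_\rho}\ge c|\log\rho|^{-N}\qquad\text{for }\rho\le r_0.
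\end{equation}

We now remove the logarithms. The first inequality gives $\rho^\beta/\varphi_\rho\le C\rho^\gamma|\log\rho|^N$, so $W\le C$. By Proposition \ref{prop:main}, $md^{\beta-\gamma}\le v\le C\varphi$ in $D_{2/3}$, and so $H\le C$. The same proposition then bounds $u/\varphi$ and $v/\varphi$ in $C^{0,\gamma}_p(D_{2/3})$.

By this H\"older bound and the second inequality in \eqref{eq:log},
$$v/\varphi\ge c|\log\rho|^{-N}-C\rho^\gamma\quad\text{in }D_{2/3}\cap\{d\le\rho/2\}.$$
Fix $\rho$ so small that the right-hand side is positive. In the rest of $D_{2/3}$ we have $v\ge m(\rho/2)^\nu\ge c\varphi$. Thus $v/\varphi\ge c$ in $D_{2/3}$, and the estimate for $u/v=(u/\varphi)/(v/\varphi)$ follows.
\end{proof}

\subsection{The parabolic obstacle problem}

\begin{proof}[Proof of Corollary \ref{cor:obstacle}]
Each first derivative of $U$, in $x$ or in $t$, vanishes on $\p_\Gamma D_1$ and solves the heat equation in $D_1$ with a right-hand side in $L^q$. Take $\beta=\mu>1$ and $0<\gamma<\min\{\gamma_0,\mu-1\}$. Then $\p_nU\ge cd\ge cd^{\beta-\gamma}$ in $D_1$. After dividing $U$ by a constant, Theorem \ref{thm:nondeg} shows that
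$$F=(\nabla'U,U_t)/\p_nU\in C^{0,\gamma}_p(D_{2/3}).$$

Since $U\ge cd^2/2$, for small $\varepsilon>0$ the level set $\{U=\varepsilon\}\cap D_{2/3}$ is the graph of a function $\Gamma_\varepsilon$, and $\Gamma_\varepsilon\to\Gamma$ uniformly. The gradient of $\Gamma_\varepsilon$ in $(x',t)$ is $-F$, evaluated on that graph. So the $\Gamma_\varepsilon$ are uniformly Lipschitz, and then uniformly $C^{1,\gamma/2}$. The same holds for their limit $\Gamma$.
\end{proof}

\end{document}
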